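\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\codim}{\operatorname{codim}}

\title{Infinite Families of $3$-Simplicial $r$-Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the ports of a polytope, which are facets along which $k$-simplicial $r$-simple polytopes can be glued without losing either property. Using ports of the Gosset--Elte polytope $1_{42}$, we construct infinitely many $3$-simplicial $5$-simple $8$-polytopes. Together with work of Novik and Zheng, this settles the existence of infinite families of $(d-i)$-simplicial $i$-simple $d$-polytopes for $d\leq 8$. We also construct infinitely many $3$-simplicial $(d-4)$-simple $d$-polytopes for every $d\geq 9$. Each family contains $2^{\Omega(N)}$ combinatorial types with at most $N$ vertices.
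\end{abstract}

\maketitle

\section{Introduction}
In this paper, we construct polytopes which are partly simplicial and partly simple. A polytope is \emph{$k$-simplicial} if its $k$ dimensional faces are simplices, and it is \emph{$r$-simple} if its dual is $r$-simplicial. A $d$-polytope with both properties is a simplex when $k+r>d$ [Gr\"u \textsection 4.5]. When $k+r\leq d$ and $k,r\geq 2$, examples are scarce, and one asks whether there are infinitely many combinatorial types in a fixed dimension. For $(k,r)=(d-2,2)$ this is a problem of Gr\"unbaum [Gr\"u, Problem 9.7.7(iii)]; see also [Kal].

Eppstein, Kuperberg and Ziegler [Epp] found infinitely many $2$-simplicial $2$-simple $4$-polytopes, and Paffenholz and Ziegler [Paf] solved Gr\"unbaum's problem for all $d$. The work closest to ours is that of Novik and Zheng. They show [Nov, Theorem 5.1] that there are infinitely many $(d-i)$-simplicial $i$-simple $d$-polytopes whenever $2\leq i\leq d-2\leq 6$, except possibly for $(i,d)=(3,8)$ and $(5,8)$. Their construction merges a polytope having a simplex facet with a polytope having a simple vertex. We do not know of an earlier infinite family of $3$-simplicial $5$-simple polytopes in any fixed dimension.

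In Section \ref{portsec}, we define ports and describe the union of two polytopes along a port. This is a connected sum in which some facets of the two pieces become coplanar, and it needs no simple vertex. Braden's glued hypersimplex, described in [Paf], is an early example of such a sum. Section \ref{prelimsec} shows that the gluing can be repeated along a tree, and recalls what we need about Wythoff polytopes.

We find ports in Section \ref{seedsec} and tell the resulting polytopes apart in Section \ref{countsec}. The outcome is the following.
\begin{theorem}
Each of the two classes below contains $2^{\Omega(N)}$ combinatorial types of rational polytopes with at most $N$ vertices and at most $N$ facets:
\begin{enumerate}
\item the $3$-simplicial $5$-simple $8$-polytopes,
\item the $3$-simplicial $(d-4)$-simple $d$-polytopes, for any fixed $d\geq 9$.
\end{enumerate}
\end{theorem}
Part (1) and its dual settle the two exceptional cases of [Nov]. Part (2) gives, for every $r$, infinitely many $3$-simplicial $r$-simple polytopes of one dimension. For $r\geq 6$ this dimension is $r+4$, and we do not decide whether it can be lowered to $r+3$. Face numbers for the two families are given in Section \ref{exsec}.

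Throughout, $k$ and $r$ are integers with $2\leq k,r\leq d-2$. A ridge is a face of codimension $2$, and $\langle\cdot,\cdot\rangle$ is the standard inner product.

\section{Ports and the union $C\cup C'$}\label{portsec}
\subsection{Polytopes as cones}
We identify $x\in\mathbb{R}^d$ with $(x,1)\in V:=\mathbb{R}^{d+1}$, and we identify a $d$-polytope with the cone over it. Thus a $d$-polytope is a pointed polyhedral cone $C$ which spans $V$. The \emph{dimension} of a face $E$ is always its dimension as a polytope, one less than that of its linear span $\spn E$. For a facet $G$, we write $\phi_G$ for a nonzero linear form which vanishes on $G$ and is nonnegative on $C$. The span of a face is the intersection of the spans of the facets containing it.

A face $E$ is \emph{simple} if it lies in exactly $\codim E$ facets. In this case any $j$ of these facets meet in a face of codimension $j$. The polytope $C$ is $r$-simple if and only if its faces of codimension at most $r+1$ are simple, and it is enough to check those of codimension $r+1$.

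\subsection{Ports}
Let $F$ be a facet of $C$ and let $c\in V$ satisfy
\begin{equation}\label{sign}
\phi_F(c)<0 \quad\mbox{and}\quad \phi_G(c)\geq 0 \quad\mbox{for every facet } G\neq F.
\end{equation}
We call a facet $G\neq F$ a \emph{wall} if $\phi_G(c)=0$ and a \emph{roof} if $\phi_G(c)>0$. The spans of the walls are the \emph{wall hyperplanes}.
\begin{definition}
A pair $(F,c)$ satisfying (\ref{sign}) is a \emph{$k$-port} of $C$ if
\begin{enumerate}
\item[(P1)] no face of codimension $3$ lies in $F$ and in two roofs, and
\item[(P2)] $c\notin\spn E$ for every face $E$ of dimension at most $k$.
\end{enumerate}
\end{definition}
Let $\pi:V\longrightarrow \spn F$ be the projection along $c$. For $x\in C$ we have $\pi(x)=x+tc$ with $t\geq 0$, and so (\ref{sign}) gives $\pi(C)=F$.

\begin{lemma}\label{lowlemma}
If $(F,c)$ is a $k$-port of $C$ then every nonempty face of dimension less than $k$ lies in a roof.
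\end{lemma}
Suppose the nonempty face $E$ lies in no roof. If $E\not\subset F$ then only walls contain $E$, so $c\in\spn E$ and $\dim E>k$. If $E\subset F$, let $E^+$ be the intersection of $C$ with the wall hyperplanes containing $E$. For $x$ in the relative interior of $E$ and small $\epsilon>0$ we have $x-\epsilon c\in E^+$. Hence $c\in\spn E^+$ and $\dim E^+>k$. Since $\spn E=\spn E^+\cap\spn F$, we get $\dim E\geq k$. This proves Lemma \ref{lowlemma}. In particular, a $k$-port has at least one roof.

\subsection{The union $C\cup C'$}\label{unionsec}
\begin{proposition}
Let $C$ and $C'$ be $k$-simplicial $r$-simple $d$-polytopes. Suppose $(F,c)$ is a $k$-port of $C$ and $(F,-c)$ is a $k$-port of $C'$, with the same wall hyperplanes. Then $D:=C\cup C'$ is a $k$-simplicial $r$-simple $d$-polytope, and the following hold.
\begin{enumerate}
\item The facets of $D$ are the roofs of $C$, the roofs of $C'$, and one facet in each wall hyperplane.
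\item Every face of $D$ of dimension at most $k$ lies in a roof of $C$ or of $C'$.
\item The graph of $D$ is the union of the graphs of $C$ and $C'$, which meet in the graph of $F$.
\end{enumerate}
\end{proposition}
We first prove convexity. By (\ref{sign}), $C$ and $C'$ lie on opposite sides of $\spn F$. They lie on the same side of each wall hyperplane, since both contain $F$. Let $\psi$ be the form of a roof of $C'$, and write $x\in C$ as $\pi(x)-tc$ with $t\geq 0$. Then $\psi(x)=\psi(\pi(x))+t\psi(-c)$, where $\pi(x)\in F\subset C'$ and $\psi(-c)>0$. Thus
\begin{equation}\label{roof}
\psi\geq 0 \ \mbox{ on } C \quad\mbox{and}\quad \psi>0 \ \mbox{ on } C\setminus F.
\end{equation}
The same holds with $C$ and $C'$ exchanged. So $D$ satisfies all wall and roof inequalities of both polytopes. Conversely, a vector satisfying these inequalities lies in $C$ or in $C'$ according to the sign of $\phi_F$. Hence $D$ is a convex polyhedral cone. If all of these forms vanish at $x$ then $\pm x\in D$, and (\ref{roof}) gives $\pm x\in F$. Therefore $x=0$ and $D$ is pointed. Each inequality is tight on a facet of $C$ or $C'$, and by (\ref{roof}) the span of a roof meets $D$ in exactly that roof. This gives (1).

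Let $E$ be a face of $D$ contained in no roof. Then $\spn E$ is an intersection of wall hyperplanes, so it contains $c$. The sets $E\cap C$ and $E\cap C'$ are faces of $C$ and $C'$, and one of them has the same span as $E$. Hence $\dim E>k$ by (P2), which is (2). A face of a roof is a face both of $D$ and of the polytope to which that roof belongs. So $D$ is $k$-simplicial, and (3) follows from (2) and Lemma \ref{lowlemma}.

It remains to show that a face $E$ of $D$ of codimension at most $r+1$ is simple. If $E\not\subset F$, choose $x\notin F$ in the relative interior of $E$. Near $x$ the cone $D$ coincides with $C$ or with $C'$, and so $E$ is simple. If $E\subset F$ then $E$ is a face of both $C$ and $C'$. Suppose it lies in $w$ wall hyperplanes, $u$ roofs of $C$, and $u'$ roofs of $C'$. As $E$ is simple in both polytopes,
$$\codim E=w+u+1=w+u'+1.$$
Since $c\notin\spn E$, the face $E$ lies in some roof, and so $u=u'\geq 1$. Two roofs of $C$ containing the simple face $E$ would meet $F$ in a face of codimension $3$, contrary to (P1). Hence $u=u'=1$, and $E$ lies in $w+2=\codim E$ facets of $D$. The proposition follows.

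\section{Preliminary results}\label{prelimsec}
\subsection{Two ports of one polytope}
To repeat the gluing we must know that unused ports survive it. The inequality $st\geq 1$ in the next proof is the familiar condition on nonadjacent mirrors in Vinberg's theory of linear reflection groups [Vin].
\begin{lemma}\label{twolemma}
Let $(F,c)$ and $(F_1,c_1)$ be $k$-ports of $C$ with $\codim(F\cap F_1)\geq 3$. Then $\phi_F(c_1)>0$, $\phi_{F_1}(c)>0$, and $\pi(c_1)\in F$.
\end{lemma}
Scale the forms so that $\phi_F(c)=\phi_{F_1}(c_1)=-1$, and put $s=\phi_F(c_1)\geq 0$ and $t=\phi_{F_1}(c)\geq 0$. Suppose $st<1$. For $x$ in the interior of $C$, the equations
$$\alpha-s\beta=\phi_F(x),\qquad \beta-t\alpha=\phi_{F_1}(x)$$
have a solution with $\alpha,\beta>0$. At $x+\alpha c+\beta c_1$ the forms $\phi_F$ and $\phi_{F_1}$ vanish and all other facet forms are positive. Then $F\cap F_1$ is a ridge, which we have excluded. So $st\geq 1$, and both $s$ and $t$ are positive. At $\pi(c_1)=c_1+sc$ the form $\phi_{F_1}$ has the value $st-1\geq 0$, the form $\phi_F$ vanishes, and the other forms are nonnegative by (\ref{sign}). This proves Lemma \ref{twolemma}.

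\begin{lemma}\label{persist}
Let $D=C\cup C'$ be as in Section \ref{unionsec}, and let $(F_1,c_1)$ be a $k$-port of $C$ with $\codim(F\cap F_1)\geq 4$. Then $(F_1,c_1)$ is a $k$-port of $D$, with the same wall hyperplanes as in $C$.
\end{lemma}
In this proof, the roofs of $C$ and $C'$ are those of $(F,c)$ and $(F,-c)$. By Lemma \ref{twolemma}, $F_1$ is a roof of $C$ and hence a facet of $D$. We also have $c_1=\pi(c_1)-sc$ with $s>0$ and $\pi(c_1)\in F$. Therefore
\begin{equation}\label{beneath}
\psi(c_1)>0 \quad\mbox{for the form $\psi$ of each roof of } C'.
\end{equation}
The remaining facet forms of $D$ are the facet forms of $C$ other than $\phi_F$. Hence $(F_1,c_1)$ satisfies (\ref{sign}) in $D$. As $\phi_F(c_1)>0$, its wall hyperplanes have not changed.

A face of $D$ of codimension $3$ which lies in $F_1$ is a face of $C$ not contained in $F$. By (\ref{roof}), the same facet forms vanish on it in $C$ and in $D$. This gives (P1). Now suppose $c_1\in\spn E$ for a face $E$ of $D$ of dimension at most $k$. By (\ref{beneath}) and part (2) of the proposition, $E$ lies in a roof of $C$. So $E$ is a face of $C$, contradicting (P2) for $C$. Thus (P2) holds for $D$ as well.

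\subsection{Gluing along a tree}\label{treesec}
Let $C$ be a $k$-simplicial $r$-simple $d$-polytope with three $k$-ports $(F_i,c_i)$ such that
\begin{equation}\label{far}
\codim(F_i\cap F_j)\geq 4 \quad\mbox{for}\quad i\neq j.
\end{equation}
Let $\rho_i$ be the linear map which fixes $\spn F_i$ pointwise and sends $c_i$ to $-c_i$. Let $T$ be a finite tree whose nodes have degree at most $3$. Choose a root, and color the edges with $1,2,3$ so that edges with a common node have different colors. If the path from the root to the node $x$ has colors $i_1,\dots,i_l$, we set
$$g_x:=\rho_{i_1}\cdots\rho_{i_l}.$$
We define $D_T:=\bigcup_x g_xC$. A pair $(x,i)$ is \emph{free} if no edge at $x$ has color $i$.
\begin{lemma}\label{treelemma}
The cone $D_T$ is a $k$-simplicial $r$-simple $d$-polytope. Its graph is obtained from the graphs of the $g_xC$ by identifying the two copies of the graph of $g_xF_i=g_yF_i$ for each edge $xy$ of $T$, where $i$ is the color of $xy$.
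\end{lemma}
We use induction on the number of nodes and prove two further statements along the way. First, if $(x,i)$ is free then $(g_xF_i,g_xc_i)$ is a $k$-port of $D_T$ with the same wall hyperplanes as in $g_xC$. Second, the facets belonging to two different free pairs meet in codimension at least $4$. For one node, these are our assumptions.

Attach a leaf $y$ to $x$ by an edge of color $i$, and put $F=g_xF_i$ and $c=g_xc_i$. Then $(F,c)$ is a $k$-port of $D_T$, and $(F,-c)$ is a $k$-port of $g_yC=g_x\rho_iC$. The two ports have the same wall hyperplanes, because $\rho_i$ preserves every hyperplane containing $c_i$. So the proposition in Section \ref{unionsec} applies to $D_T\cup g_yC$. Lemma \ref{persist}, used on each side of $F$, gives the first statement. For the second, we need only consider free facets $G\subset D_T$ and $G'\subset g_yC$. Here $G\cap G'\subset G\cap F$, which has codimension at least $4$. This completes the induction.

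If $T$ has $m$ nodes then $D_T$ has at most $m$ times as many vertices as $C$, and at most $m$ times as many facets. If $C$ and the $c_i$ are rational then so is $D_T$.

\subsection{Faces of Wythoff polytopes}\label{wythsec}
Let $W$ be the Weyl group of type $D_n$ $(n\geq 5)$ or $E_8$ $(n=8)$, with simple roots $\alpha_i$ of squared length $2$ and fundamental weights $\omega_i$. Let $p$ be an end node of the Dynkin diagram which is adjacent to the trivalent node, and put $X:=\conv(W\omega_p)\subset\mathbb{R}^n$. For a set $J$ of nodes, let $W_J$ be generated by the corresponding simple reflections.

We use the following form of Wythoff's construction; see [Max] or [Mar, Proposition 38]. If $J$ is empty, or is connected and contains $p$, then
$$X_J:=\conv(W_J\omega_p)$$
is a face of $X$ of dimension $|J|$. Every nonempty face of $X$ is $W$-equivalent to one of these. If $J$ omits only the node $i$ then $X_J$ is the facet on which $\langle\cdot,\omega_i\rangle$ is largest.

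The next lemma is classical, and we include the short argument.
\begin{lemma}\label{wythlemma}
The polytope $X$ is $3$-simplicial and $(n-3)$-simple. Adjacent vertices of $X$ differ by a root.
\end{lemma}
A connected set $J$ of three nodes containing $p$ is a path with $p$ at one end, so $X_J$ is a tetrahedron. Every edge is equivalent to the segment from $\omega_p$ to $\omega_p-\alpha_p$, whose ends are exchanged by a reflection. Hence the neighbors of $\omega_p$ form one orbit under the stabilizer of $\omega_p$. They lie in a hyperplane, and their convex hull is the vertex figure. The stabilizer has type $A_{n-1}$, and $\omega_p-\alpha_p$ restricts to its fundamental weight at the trivalent node. So the vertex figure is a hypersimplex
$$\{x\in[0,1]^n \mid x_1+\cdots+x_n=j\} \quad\mbox{with}\quad 2\leq j\leq n-2.$$
Along an edge of the hypersimplex exactly $n-2$ coordinates are constant, so the edge lies in $n-2$ facets. Thus every $2$ dimensional face of $X$ is simple, and Lemma \ref{wythlemma} holds.

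We call facets of $X$ \emph{separated} if no vertex of one is equal or adjacent to a vertex of another.

\section{Ports for Wythoff polytopes}\label{seedsec}
\subsection{Pyramids over half-cubes}\label{halfsec}
In type $D_n$, the polytope $X$ is a translate of the \emph{half-cube} $H_n$, the convex hull of the points of $\{0,1\}^n$ with even coordinate sum. Adjacent vertices have Hamming distance $2$. For $z\in\{0,1\}^n$ with odd coordinate sum, let $\ell_z$ be the affine function which equals the Hamming distance from $z$ on $\{0,1\}^n$. The facet inequalities of $H_n$ are
$$0\leq x_i\leq 1 \quad\mbox{and}\quad \ell_z(x)\geq 1.$$
The facet $S_z$ on which $\ell_z=1$ is the simplex spanned by the $n$ neighbors of $z$ in the cube. Two such simplices share at most two vertices. By Section \ref{wythsec}, every face of dimension at most $2$ lies in some $S_z$, because a connected set of at most two nodes containing $p$ avoids the other spin node.

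Let $C:=H_n\times\mathbb{R}_{\geq 0}$, where $H_n$ is regarded as a cone. This is the pyramid over $H_n$, of dimension $d=n+1$. A pyramid over a $k$-simplicial polytope is $k$-simplicial, and the dual of a pyramid is the pyramid over the dual. So $C$ is $3$-simplicial and $(d-4)$-simple by Lemma \ref{wythlemma}.
\begin{lemma}\label{halflemma}
For each odd $z$, the facet $F:=S_z\times\mathbb{R}_{\geq 0}$ and the vector $c:=(z,1)$ form a $3$-port of $C$.
\end{lemma}
We have $\ell_z(z)=0$ and $\ell_{z'}(z)\geq 2$ for odd $z'\neq z$. Also $0\leq z_i\leq 1$, and the last coordinate of $c$ is positive. So (\ref{sign}) holds, and the walls are the pyramids over the $n$ facets $x_i=z_i$.

The simplex $F$ has $n+1$ facets, of which $n$ lie in walls. Hence the base of $C$ is the only roof which meets $F$ in a ridge. A face of codimension $3$ lying in $F$ is simple, so every other facet through it meets $F$ in a ridge. This gives (P1).

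A face whose span contains $c$ is the pyramid over a face $E$ of $H_n$ with $z\in\spn E$. Since $\ell_{z'}(z)\neq 1$ for all odd $z'$, the face $E$ lies in no $S_{z'}$. So $\dim E\geq 3$, and the pyramid over $E$ has dimension at least $4$. This gives (P2) and proves Lemma \ref{halflemma}.

For $n\geq 9$, let $z_1,z_2,z_3$ have supports $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$, and put $S_i:=S_{z_i}$. Vertices of different $S_i$ have Hamming distance at least $4$, so these facets are separated. The pyramids over them meet only in the apex. Hence the three ports satisfy (\ref{far}).

\subsection{The polytope $1_{42}$}\label{esec}
We number the nodes of $E_8$ as in [Bou, Plate VII]. The nodes $1,3,4,5,6,7,8$ form a path, and $p=2$ is joined to $4$. Then $X$ is the Gosset--Elte polytope $1_{42}$, which is $3$-simplicial and $5$-simple by Lemma \ref{wythlemma}. In the standard coordinates,
$$\omega_1=2e_8,\qquad \omega_2=\tfrac12(1,1,1,1,1,1,1,5),\qquad \omega_8=e_7+e_8.$$
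The orbit $W\omega_8$ consists of the $240$ roots, and $W\omega_1$ consists of the $2160$ vectors of squared length $4$ in the $E_8$ lattice. A connected set of seven nodes containing $2$ omits $1$ or $8$. So the facet inequalities of $X$ are
$$\langle x,\mu\rangle\leq 5 \quad (\mu\in W\omega_1) \qquad\mbox{and}\qquad \langle x,\alpha\rangle\leq 3 \quad (\alpha\in W\omega_8).$$
We write $F_\mu$ for the facet on which $\langle x,\mu\rangle=5$.
\begin{lemma}\label{elemma}
For each $\mu\in W\omega_1$, the facet $F_\mu$ and the point $c:=\frac32\mu$ form a $3$-port of $X$.
\end{lemma}
Inner products in the lattice are integers. So the Cauchy--Schwarz inequality gives $\langle\mu,\mu'\rangle\leq 3$ for $\mu'\neq\mu$ in $W\omega_1$, and $\langle\mu,\alpha\rangle\leq 2$ for roots $\alpha$. Thus
\begin{equation}\label{evalues}
\langle c,\mu\rangle=6,\qquad \langle c,\mu'\rangle\leq\tfrac92,\qquad \langle c,\alpha\rangle\leq 3,
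\end{equation}
and (\ref{sign}) holds. The walls belong to the roots with $\langle\mu,\alpha\rangle=2$.

By symmetry we may take $\mu=2e_8$. Then $F_\mu$ is the convex hull of the points $\frac12(\pm1,\dots,\pm1,5)$ with an even number of minus signs, a translate of $H_7$. The walls are given by $x_8\pm x_i=3$ for $i\leq 7$, and they contain the $14$ facets $x_i=\pm\frac12$ of $F_\mu$. So a roof which meets $F_\mu$ in a ridge meets it in one of its simplex facets. A face of codimension $3$ is simple. If it lay in $F_\mu$ and in two roofs, it would lie in two different simplex facets of $F_\mu$. These share at most two vertices, whereas the face has dimension $5$. This gives (P1).

A connected set of at most three nodes containing $2$ does not contain $1$. Hence every face of $X$ of dimension at most $3$ lies in a facet $F_{\nu}$ with $\nu\in W\omega_1$. By (\ref{evalues}), $c$ lies in the span of no such facet. This gives (P2), and we have Lemma \ref{elemma}.

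Now let $S_i:=F_{\mu_i}$ for the three lattice vectors
$$\mu_1=2e_1,\qquad \mu_2=-e_1+e_2+e_3+e_4,\qquad \mu_3=-e_1-e_2-e_3-e_4,$$
whose sum is zero. Let $\{i,j,l\}=\{1,2,3\}$, and suppose a vertex $x$ of $S_i$ is equal or adjacent to a vertex of $S_j$. Adjacent vertices differ by a root, so $\langle x,\mu_j\rangle\geq 3$. Then $\langle x,-\mu_l\rangle\geq 8$, which violates a facet inequality. Hence the $S_i$ are separated. In particular they are disjoint, and the three ports of $C:=X$ satisfy (\ref{far}).

\section{Counting the polytopes $D_T$}\label{countsec}
In this section, we finish the proof of the theorem. Let $C$, with its three $3$-ports, be the polytope of Section \ref{halfsec} (with $n\geq 9$) or of Section \ref{esec}. By Lemma \ref{treelemma}, every $D_T$ is a rational polytope of the required kind. We must show that different trees give different polytopes.
\begin{lemma}\label{countlemma}
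The graph of $D_T$ determines $T$ up to isomorphism.
\end{lemma}
Let $\Gamma$ be the graph of $X$. It is regular, say of degree $\delta$, and it is not complete. Let $\Gamma_T$ be formed from one copy of $\Gamma$ for each node of $T$ by identifying two copies of the graph of $S_i$ for each edge $e$ of color $i$. We write $S_e$ for the set of identified vertices. For $C=1_{42}$, Lemma \ref{treelemma} says that $\Gamma_T$ is the graph of $D_T$. For the pyramid, the apex lies in every $F_i$, so it is common to all the $g_xC$. It is the only vertex of $D_T$ adjacent to all the others, and deleting it leaves $\Gamma_T$. In either case the graph of $D_T$ determines $\Gamma_T$.

The $S_i$ are disjoint, so a vertex of $\Gamma_T$ lies in one or two copies of $\Gamma$. Its degree is $\delta$ in the first case. In the second case its degree is larger, since a vertex of a facet has a neighbor outside that facet. As the $S_i$ are separated, the sets $S_e$ are the components of the subgraph induced on the vertices of degree greater than $\delta$.
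\begin{claim}
Distinct edges $e$ and $e'$ of $T$ have a common node if and only if there is no third edge $e''$ such that deleting $S_{e''}$ from $\Gamma_T$ disconnects $S_e$ from $S_{e'}$.
\end{claim}
If $e$ and $e'$ have no common node, we may take for $e''$ any edge on the path between them. If they have a common node then $S_e$ and $S_{e'}$ lie in one copy of $\Gamma$. Deleting $S_{e''}$ removes from this copy either nothing or the vertices of one facet. What remains is connected. Indeed, take an affine function which is nonnegative on $X$ and vanishes on the facet. Each remaining vertex is joined by an increasing path to the face on which this function is largest. This proves the claim.

Thus $\Gamma_T$ determines the line graph of $T$. By Whitney's theorem [Whi], trees with isomorphic line graphs are isomorphic, and Lemma \ref{countlemma} follows.

Attaching leaves to a subset of the inner nodes of a path shows that there are $2^{\Omega(m)}$ trees with at most $m$ nodes and degrees at most $3$. For such trees, $D_T$ has $O(m)$ vertices and facets. This proves part (1) of the theorem, and part (2) for $d\geq 10$. For $d=9$ we take the pyramids over the polytopes in part (1), noting that a pyramid determines the combinatorial type of its base.

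Combining the theorem and its dual with [Nov, Theorem 5.1], we obtain the following.
\begin{corollary}
For $d\leq 8$ and $2\leq i\leq d-2$ there are infinitely many combinatorial types of $(d-i)$-simplicial $i$-simple $d$-polytopes. If $\min(k,r)\leq 3$ or $k=r=4$ then there is a dimension in which there are infinitely many combinatorial types of $k$-simplicial $r$-simple polytopes.
\end{corollary}
\begin{remark}
For the remaining pairs $(k,r)$ we know of no example other than a simplex. Our construction starts from a $k$-simplicial $r$-simple polytope, so it does not bear on this question of existence.
\end{remark}

\section{Examples}\label{exsec}
We close with the face numbers of the two families. The tree $T$ has $m$ nodes.

\begin{example}
The eight dimensional family.
\end{example}
The $f$-vector of $1_{42}$ is
$$f=(17280,\ 483840,\ 2419200,\ 3628800,\ 2298240,\ 725760,\ 106080,\ 2400).$$
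The faces of $F_\mu\cong H_7$ which lie in no roof are its sections by the faces of the cube of dimension $j\geq 3$, and there are $2^{7-j}\binom{7}{j}$ of each dimension. At a gluing each of them disappears, and the two faces on either side of it merge. For instance, $560$ pairs of $4$-simplices merge into bipyramids. The other faces of $F_\mu$ are shared by the two pieces. Hence the $f$-vector of $D_T$ is
$$m\,f-(m-1)(64,\ 672,\ 2240,\ 3360,\ 2464,\ 896,\ 176,\ 16).$$
For $m=2$ we get a $3$-simplicial $5$-simple $8$-polytope with $34496$ vertices and $4784$ facets.

\begin{example}
The ten dimensional family.
\end{example}
The pyramid over $H_9$ has $257$ vertices and $275$ facets. Each gluing identifies $10$ pairs of vertices, removes two facets, and merges $9$ pairs of walls. So $D_T$ is a $3$-simplicial $6$-simple $10$-polytope with $247m+10$ vertices and $264m+11$ facets.

The pyramid cannot be left out of this construction. In $H_n$ itself, the pair $(S_z,z)$ satisfies (\ref{sign}) and (P1). However, the tetrahedron $\conv\{0,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3\}$ is a face whose affine hull contains $z=e_1$. When $H_n$ is reflected in $S_z$, this tetrahedron and its image merge into a triangular bipyramid, so the union is not $3$-simplicial.

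\end{document}
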